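\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\D}[2]{\mathsf{D}{#1}\cdot{#2}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\ch}[1]{\overline{#1}}
\newcommand{\R}[1]{\mathcal{R}(#1)}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Pol}[1]{\mathcal{P}(#1)}
\newcommand{\Mf}[1]{\mathcal{M}_{\mathrm{fin}}(#1)}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\bx}{\operatorname{box}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\out}{\mathsf{out}}

\begin{document}

\title{The Expressive Power of the Simply Typed\\ Differential $\lambda$-Calculus}
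\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A program that uses differentiation evaluates to a formal sum, in which the
result may occur many times. We determine the functions on Church words computed
by the simply typed differential $\lambda$-calculus, and find that the answer is
governed by this multiplicity. When it is unconstrained, the calculus computes
exactly the Kalm\'ar elementary functions, and exactly the partial recursive
functions once fixed points are added. The pure calculus, in contrast, cannot
compare two numerals. When the multiplicity is one, or bounded, or merely never
divisible by some fixed prime, derivatives and fixed points can be eliminated:
the function is defined by an ordinary simply typed $\lambda$-term. The
elimination rests on a finite model in characteristic $p$, from whose monomials
we extract pure $\lambda$-terms.
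\end{abstract}

\tableofcontents

\section{Introduction}

Our aim is to find out what \emph{differentiation} adds to the computing power of
the simply typed $\lambda$-calculus.

Ehrhard and Regnier introduced differentiation of programs in the differential
$\lambda$-calculus \cite{ER03}, and then in differential interaction nets
\cite{ER06}. Nets with promotion give a graphical syntax for the calculus
\cite{Tranquilli}. To differentiate a function is to give it an argument that
must be used exactly once. As the function may call its argument in many places,
evaluation produces a sum of alternatives. The Geometry of Interaction of de
Falco \cite{deFalco} arranges such a sum as a tree of named choices, and
describes algebraically the paths that persist in its leaves. It explains how
these non-deterministic computations run. It does not say what they can compute.

Two questions arise. How much power does this non-determinism bring? And does any
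of it remain in programs that are total and deterministic? Ehrhard singles out
the loss of totality and of determinism as the two apparent costs of
differentiation \cite{Ehrhard18}, and coherent differentiation
\cite{Ehrhard23,EW26} was designed to avoid the second. Derivatives of Church
numerals are studied in \cite{CliftMurfet}, but we know of no earlier answer to
either question.

Without differentiation, simple types are very restrictive. Call a function on
words \emph{$\lambda$-definable} if a simply typed term computes it on Church
encodings, the input being taken at any instance of its type
\cite{FLO,Nguyen}. Such functions can grow like towers of exponentials. Yet
subtraction and equality of numerals are not $\lambda$-definable, and Hillebrand
and Kanellakis showed that the $\lambda$-definable languages are exactly the
regular ones \cite{HK}. Plotkin showed that fixed points add no total function
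\cite{Plotkin}.

We answer both questions for functions on words. A differential program computes
$f$ with \emph{multiplicity} $c$ if on input $w$ it evaluates to a sum of
$c(w)\ge1$ copies of $f(w)$. Thus $c(w)$ plays the role of the number of
surviving leaves in de Falco's sum-tree. Theorems \ref{thm:cons} and
\ref{thm:power} identify the total functions computed in each regime:
\begin{center}
\begin{tabular}{l|c|c}
multiplicities & simple types & with fixed points\\ \hline
equal to $1$, or bounded & $\lambda$-definable & $\lambda$-definable\\
never divisible by a given prime & $\lambda$-definable & $\lambda$-definable\\
arbitrary & elementary & recursive
\end{tabular}
\end{center}
So differentiation takes the $\lambda\Y$-calculus from regular languages to
Turing completeness, without any data type. All of this gain depends on
redundancy in the sum: for a program that computes a function which is not
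$\lambda$-definable, \emph{every prime} divides some multiplicity.

The last row comes from representing a counter by a monomial $X^n$, which
$\partial/\partial X$ decrements at the cost of a factor $n$. This is the
familiar description of token systems by creation and annihilation operators
\cite{BaezBiamonte}, which are available in models of differential linear logic
\cite{Fiore}. The main work is in the first two rows. We interpret terms by
polynomials over $\F$ modulo $X^{p^2}=X^p$, which gives a finite model. We then
read an exponent $r+ph$, with $r<p$, as $r$ linear arguments together with one
reusable argument if $h>0$. The Frobenius identity makes this reading compatible
with application. Derivatives respect it because they vanish on $p$th powers. As
a result every monomial of the model yields a pure $\lambda$-term.

Several ideas are borrowed. Turning a finite model into an automaton is the
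method of \cite{HK}. Using a finite model to resolve choices is the principle of
selection for recursion schemes \cite{CarayolSerre,GrelloisMellies}, and using
one to bound the depth of recursion is that of \cite{Plotkin}. Finite vector
spaces were used for the algebraic $\lambda$-calculus in \cite{VZ}. A finite
differential category in characteristic $2$, based on the exterior algebra, is
described in \cite{Lemay} following \cite{HylandSchalk}.

Section~\ref{sec:programs} defines programs and their relational values.
Section~\ref{sec:counters} encodes counter machines, and
section~\ref{sec:model} builds the finite model and its realizers. The theorems
are proved in section~\ref{sec:results}. The appendix works out a test of
equality.

\section{Differential programs}
\label{sec:programs}

\subsection{Terms}

We fix non-empty finite alphabets $\Sigma$ for inputs and $\Delta$ for outputs.
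Types are built from one atom $o$ with $\to$. Terms are simply typed and are given
by
\[
s,u ::= x \mid \lambda x.s \mid s\,u \mid \D{s}{u} \mid s+u \mid 0
\mid b(s) \mid \e \qquad (b\in\Delta).
\]
If $s:A\to B$ and $u:A$ then $\D su:A\to B$. Sums and $0$ exist at every type, and
$c\cdot s$ is the sum of $c$ copies of $s$. The constructors $b(s):o$, for $s:o$,
and $\e:o$ only serve to observe results. For $v=b_1\cdots b_n$ we put
$v(\e)=b_1(\cdots b_n(\e))$. A term is \emph{pure} if it contains no $\mathsf D$,
$+$ or $0$.

The partial derivative $\frac{\partial s}{\partial x}\cdot u$, written
$\partial s$ when $x$ and $u$ are understood, is defined by $\partial x=u$, by
$\partial y=\partial0=\partial\e=0$ for $y\ne x$, by commutation with
$\lambda y$, $+$ and $b(\cdot)$, and by
\[
\partial(s\,v)=(\partial s)\,v+(\D s{\partial v})\,v,\qquad
\partial(\D sv)=\D{(\partial s)}v+\D s{\partial v}.
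\]
\emph{Conversion} $\simeq$ is the least congruence such that $(+,0)$ is a
commutative monoid, the contexts $\lambda x.\square$, $\square\,u$,
$\D\square u$, $\D s\square$ and $b(\square)$ preserve $+$ and $0$, and
\begin{align*}
(\lambda x.s)\,u&\simeq s[u/x], &
\D{(\lambda x.s)}u&\simeq\lambda x.\tfrac{\partial s}{\partial x}\cdot u,\\
\lambda x.s\,x&\simeq s, &
\D{(\D su)}v&\simeq\D{(\D sv)}u,
\end{align*}
with the usual conditions on variables. Apart from the constructors, this is the
calculus of \cite{ER03} with natural number coefficients and $\eta$, in the
presentation of \cite{BEM,Ehrhard18}.

\subsection{Programs and multiplicities}

Let $\W_\Sigma[A]=(A\to A)^{|\Sigma|}\to A\to A$. The Church encoding of
$w=a_1\cdots a_n$ is $\ch w=\lambda\vec a\,x.\,a_1(\cdots(a_nx))$, of type
$\W_\Sigma[A]$ for every $A$. A \emph{program} is a closed term without
constructors, of type $\W_\Sigma[A]\to\W_\Delta[o]$ for some $A$.

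A \emph{recursive program} may also contain constants $\Y_B:(B\to B)\to B$. We
give them their least fixed point meaning through finite unfoldings: $t^{(n)}$ is
the program obtained from $t$ by replacing each $\Y_B$ with $\lambda g.\,g^n0$.

\begin{definition}
A recursive program $t$ \emph{computes} a partial function
$f:\Sigma^*\rightharpoonup\Delta^*$ with \emph{multiplicity} $c$ if, for every $w$
and all large enough $n$,
\[
t^{(n)}\,\ch w\simeq c(w)\cdot\ch{f(w)},
\]
where $c(w)\ge1$ on the domain of $f$, and the right side is $0$, with $c(w)=0$,
elsewhere. A total function is \emph{$\lambda$-definable} if some pure program $t$
satisfies $t\,\ch w=_{\beta\eta}\ch{f(w)}$ for all $w$.
\end{definition}

For a program without fixed points, $t^{(n)}=t$. To observe a program $t$ we use
\[
t^\flat=\lambda\omega.\,t\;\omega\;(\lambda x.b(x))_{b\in\Delta}\;\e
\ :\ \W_\Sigma[A]\to o.
\]
If $t\,\ch w\simeq c\cdot\ch v$ then $t^\flat\ch w\simeq c\cdot v(\e)$.

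\subsection{Relational values}

Put $\|o\|=\Delta^*$ and $\|A\to B\|=\Mf{\|A\|}\times\|B\|$, where
$\mathcal M_{\mathrm{fin}}$ denotes finite multisets. For a context $\Gamma$, let
$\|\Gamma\|$ be the disjoint union of the $\|A\|$ for $(x:A)\in\Gamma$. A term
$\Gamma\vdash s:A$ has a \emph{relational value}
$\R s\subseteq\Mf{\|\Gamma\|}\times\|A\|$:
\begin{align*}
\R x&=\{([(x,r)],r)\},\\
\R{\lambda x.s}&=\{(m,(m',r)) : (m+m'_x,r)\in\R s\},\\
\R{s\,u}&=\{(m_0+\dots+m_k,r) : (m_0,([r_1,\dots,r_k],r))\in\R s,\
 (m_i,r_i)\in\R u\},\\
\R{\D su}&=\{(m_0+m_1,(m',r)) : (m_0,(m'+[r_1],r))\in\R s,\ (m_1,r_1)\in\R u\},\\
\R{b(s)}&=\{(m,bv):(m,v)\in\R s\},\qquad \R\e=\{([\,],\varepsilon)\}.
\end{align*}
Here $m'_x$ is $m'$ tagged by $x$. Sums are unions and $\R0=\emptyset$. For closed
$s$ we regard $\R s$ as a subset of $\|A\|$.

\begin{fact}[\cite{BEM}]
\label{fact:rel}
If $s\simeq s'$ then $\R s=\R{s'}$.
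\end{fact}

This is the soundness of the relational model. It covers the constructors: read
$b(s)$ as $(\D bs)\,0$, and give the variables $b$ and $\e$ the values
$\{([v],bv):v\in\Delta^*\}$ and $\{\varepsilon\}$.

All the clauses are monotone, so the sets $\R{t^{(n)\flat}\ch w}$ increase with
$n$. If $t$ computes $f$, they are therefore all contained in $\{f(w)\}$, with
equality for large $n$. They are all empty if $f(w)$ is undefined.

\subsection{Evaluation}

The \emph{height} of $o$ is $0$, and that of $A\to B$ is one more than the larger
of the heights of $A$ and $B$. A term is \emph{$d$-bounded} if the types of all
its subterms have height at most $d$.

\begin{lemma}
\label{lem:eval}
There is an algorithm that computes the finite set $\R s$ from a closed term
$s:o$. For each $d$ it runs in elementary time on $d$-bounded terms.
\end{lemma}

\begin{proof}
Let $d\ge1$, and let $s$ be $d$-bounded with free variables of height less than
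$d$. We construct $s^*\simeq s$ by induction. If the type of $s$ has height less
than $d$, the term $s^*$ will be $(d-1)$-bounded. Otherwise it will be
$\lambda x.s'$ with $s'$ $(d-1)$-bounded.

The operation $*$ commutes with all constructions, except in the following cases,
where $s$ and $0$ have a type of height $d$:
\begin{align*}
(s\,u)^*&=s'[u^*/x], &
(\D su)^*&=\lambda x.\tfrac{\partial s'}{\partial x}\cdot u^*,\\
(s+u)^*&=\lambda x.(s'+u'), & 0^*&=\lambda x.0 .
\end{align*}
Substitution and partial derivation create no subterm of a new type, so the
invariant holds. Both take polynomial time. Hence $s^*$ is obtained in doubly
exponential time.

After $d$ passes, a closed term of type $o$ contains only $+$, $0$ and
constructors. Its value can be read off, and it equals $\R s$ by
fact~\ref{fact:rel}.
\end{proof}

\section{Counters as monomials}
\label{sec:counters}

\subsection{Machines}

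A \emph{counter machine} has counters $1,\dots,k$ and finitely many states,
including an initial state $q_0$ and a halting state $q_h$. Each state $q\ne q_h$
carries one instruction, of one of three kinds:
\begin{enumerate}
\item increment counter $i$ and go to $q'$;
\item append $b\in\Delta$ to the output and go to $q'$;
\item if counter $i$ is zero go to $q'$, otherwise decrement it and go to $q''$.
\end{enumerate}
Number the letters of $\Sigma$ from $1$ to $d$. On input $w$ the first counter
starts at $\#w$, where $\#\varepsilon=0$ and $\#(aw)=j+d\,\#w$ if $a$ is the $j$th
letter. The other counters start at zero.

These machines compute all partial recursive functions, and they simulate Turing
machines with an elementary slowdown \cite{Minsky,FMR}. So an elementary function
is computed by a machine that halts in fewer than $\exp_r(|w|)$ steps for some
$r$, where $\exp_0(n)=n$ and $\exp_{r+1}(n)=2^{\exp_r(n)}$.

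\subsection{Linear words}

Write $s\la u=(\D su)\,0$ for linear application, and $I=\lambda y.y$. Linear
application preserves $+$ and $0$ in both arguments, and the definitions give
\begin{equation}
\label{eq:leibniz}
I\la u\simeq u,\qquad
\partial(s\la u)\simeq(\partial s)\la u+s\la{\partial u}.
\end{equation}

Fix a machine and let $O=o\to o$. Let $\vec\xi$ be a list of variables: the
$X_1,\dots,X_k$ and the $Z_b$ for $b\in\Delta$, all of type $O\to O$, followed by
one $x_q:O$ for each state. For a word $\pi=\ell_1\cdots\ell_n$ in the letters
$X_i$ and $Z_b$, put
\[
[\pi,q]=\ell_1\la{\ell_2\la{\cdots\ell_n\la{x_q}}}.
\]
This term becomes $0$ when $0$ is substituted for a variable occurring in it. By
\eqref{eq:leibniz},
\begin{equation}
\label{eq:dec}
\tfrac{\partial[\pi,q]}{\partial X_i}\cdot I\simeq\sum_{\pi'}[\pi',q],
\end{equation}
with one summand $\pi'$ for each way of deleting one occurrence of $X_i$ from
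$\pi$.

Let $C$ be the type of $\lambda\vec\xi.[\pi,q]$. A closed term of type $C$
\emph{represents} the configuration with state $q$, counters $n_1,\dots,n_k$ and
output $v$ if it converts to a non-empty sum of terms $\lambda\vec\xi.[\pi,q]$, in
each of which $X_i$ occurs $n_i$ times and the letters $Z_b$, read from right to
left, spell $v$.

\subsection{Instructions}

For a variable $K:C$, let $K_{q\to q'}=K\,\vec X\,\vec Z\,\vec\theta$, where
$\vec\theta$ has $x_{q'}$ in position $q$ and $0$ elsewhere. According to the kind
of the instruction of $q$, let $S_q$ be
\[
X_i\la{K_{q\to q'}},\qquad Z_b\la{K_{q\to q'}},\qquad\text{or}\qquad
K_{q\to q'}[0/X_i]+\bigl(\D{(\lambda X_i.K_{q\to q''})}I\bigr)\,X_i .
\]
Define
\begin{align*}
\step&=\lambda K\vec\xi.\textstyle\sum_{q\ne q_h}S_q,\\
\out&=\lambda K\vec b.\,K\,I\cdots I\,(\lambda h\,y.\,h\,(b\,y))_{b\in\Delta}\,
\vec\theta_h,\\
\mathsf{load}_j&=\lambda K\vec\xi.\,
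X_1^j\la{K\,(\lambda y.X_1^d\la y)\,X_2\cdots X_k\,\vec Z\,\vec x}.
\end{align*}
Here $\vec\theta_h$ has $I$ in position $q_h$ and $0$ elsewhere, and $X^j\la\cdot$
is iterated linear application. Applying $\step$ or $\out$ preserves $+$ and $0$,
since $K$ occurs only in linear positions. Finally, for a variable
$\omega:\W_\Sigma[C]$, put
\[
\Phi(\omega)=\lambda K.\bigl(\omega\;\mathsf{load}_1\cdots\mathsf{load}_d\;
(\lambda\vec\xi.x_{q_0})+\step\,K\bigr)\ :\ C\to C .
\]

\begin{lemma}
\label{lem:sim}
If the machine halts on $w$ in fewer than $n$ steps with output $v$, then
$\out\,(\Phi(\ch w)^n\,0)\simeq c\cdot\ch v$, where $c\ge1$ does not depend on
$n$. Otherwise this term converts to $0$.
\end{lemma}

\begin{proof}
By \eqref{eq:leibniz} we have $(\lambda y.X_1^d\la y)\la u\simeq X_1^d\la u$. So
$\mathsf{load}_j$ turns the word $X_1^n$ into $X_1^{j+dn}$, and
$K_w=\ch w\;\mathsf{load}_1\cdots\mathsf{load}_d\,(\lambda\vec\xi.x_{q_0})$
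represents the initial configuration.

Let $K$ represent a configuration with state $q$. In $\step\,K$ all summands other
than $S_q$ vanish, so $\step\,K\simeq0$ if $q=q_h$. Otherwise $\step\,K$ represents
the next configuration. This is immediate for the first two kinds of instruction.
For a test with $n_i=0$, the first summand of $S_q$ only changes the state, and
the second vanishes by \eqref{eq:dec}. For a test with $n_i>0$, the first summand
vanishes, and the second replaces each word by $n_i$ words with one $X_i$ fewer.

Next, $\out\,K\simeq0$ unless $q=q_h$. If $q=q_h$, the $X_i$ disappear by
\eqref{eq:leibniz}, and $(\lambda h\,y.\,h\,(b\,y))\la u\simeq\lambda y.\,u\,(b\,y)$.
Thus each summand of $K$ contributes one copy of the encoded output.

To conclude, linearity gives $\Phi(\ch w)^n\,0\simeq\sum_{j<n}\step^jK_w$.
\end{proof}

\section{Definition of the finite model}
\label{sec:model}

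\subsection{The algebra $\Pol J$}

Fix a prime $p$. For a finite set $J$ let
\[
\Pol J=\F[X_j:j\in J]\big/\bigl(X_j^{p^2}-X_j^p:j\in J\bigr).
\]
It is a finite ring. A basis consists of the monomials $X^\mu$ with
$\mu\in M(J)=\{0,\dots,p^2-1\}^J$. Any other monomial \emph{reduces} to one of
these by repeatedly subtracting $p^2-p$ from the exponents that are at least
$p^2$. A basis monomial \emph{occurs} in an element if its coefficient is not
zero.

\begin{fact}
\label{fact:pol}
Any family $(g_j)_{j\in J}$ in $\Pol{J'}$ can be substituted for the $X_j$, giving
a ring morphism $\Pol J\to\Pol{J'}$. The derivations $\partial/\partial X_j$ are
well defined on $\Pol J$.
\end{fact}

\begin{proof}
If $g=\sum c_\rho X^\rho$, the Frobenius identity gives
\begin{equation}
\label{eq:frob}
g^p=\sum c_\rho X^{p\rho}.
\end{equation}
Hence $g^{p^2}=g^p$ for every $g$, which is the first claim. The second holds
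because $X_j^{p^2}-X_j^p$ has derivative zero.
\end{proof}

The relation $X^p=X$ of polynomial functions would not do, since $X^p-X$ has
derivative $-1$.

For $\nu\in\mathbb N^J$, let $\lin\nu$ be the multiset with $\nu(j)\bmod p$ copies
of each $j$, and let $\bx\nu=\{j:\nu(j)\ge p\}$. Reduction changes neither of
them.

\begin{fact}
\label{fact:carry}
Let $\nu=\nu_0+\dots+\nu_k+p\rho$. Then $\bx\nu$ contains $\supp\rho$ and every
$\bx\nu_i$. Moreover $\sum_i\lin\nu_i=\lin\nu+L'$ for a multiset $L'$ with support
in $\bx\nu$.
\end{fact}

\begin{proof}
The first claim is clear. The sum of the residues $\nu_i(j)\bmod p$ is congruent
to $\nu(j)$ and is at most $\nu(j)$. If it differs from $\nu(j)\bmod p$, it is at
least $p$, and so $j\in\bx\nu$.
\end{proof}

\subsection{Weighting terms}

Define finite sets $|o|=\{*\}$ and $|A\to B|=M(|A|)\times|B|$. Let $|\Gamma|$ be
the set of pairs $(x,\alpha)$ with $(x:A)\in\Gamma$ and $\alpha\in|A|$. The
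\emph{weight} of $\Gamma\vdash s:A$ is a family $(\sem s_\alpha)_{\alpha\in|A|}$ in
$\Pol{|\Gamma|}$:
\begin{align}
\sem x_\alpha&=X_{x,\alpha},\notag\\
\sem{\lambda x.s}_{(\mu,\beta)}&=\text{the coefficient of $X_x^\mu$ in
 $\sem s_\beta$},\notag\\
\sem{s\,u}_\beta&=\sum_\mu\sem s_{(\mu,\beta)}\prod_\alpha
 \sem u_\alpha^{\mu(\alpha)},\label{eq:app}\\
\sem{\D su}_{(\mu,\beta)}&=\sum_\alpha(\mu(\alpha)+1)\,
 \sem s_{(\mu+\alpha,\beta)}\,\sem u_\alpha .\label{eq:der}
\end{align}
In \eqref{eq:der}, $\mu+\alpha$ is $\mu$ increased by one at $\alpha$, and the
summands with $\mu(\alpha)=p^2-1$ are omitted. Sums and $0$ are interpreted
componentwise. We set $\sem\e_*=1$ and $\sem{b(s)}_*=\kappa_b\sem s_*$, where
$\kappa_b=1$ unless stated otherwise. The weight of a closed term of type $A$ lies
in the finite set $\F^{|A|}$.

\begin{fact}
\label{fact:sound}
For any choice of the $\kappa_b\in\F$, if $s\simeq s'$ then $\sem s=\sem{s'}$.
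\end{fact}

\begin{proof}
View the weight of $s:A\to B$ as the family of polynomials
$\sum_\mu\sem s_{(\mu,\beta)}T^\mu$, in fresh indeterminates $T_\alpha$. Then
\eqref{eq:app} substitutes $\sem u$ for $T$, and \eqref{eq:der} applies the
derivation $\sum_\alpha\sem u_\alpha\,\partial/\partial T_\alpha$. This gives the
linearity rules, $\eta$, and the symmetry of derivatives. The two remaining rules
follow from
\[
\sem{s[u/x]}=\sem s\bigl[\sem u/X_x\bigr],\qquad
\sem{\tfrac{\partial s}{\partial x}\cdot u}=\nabla\sem s,\quad\text{where }
\nabla=\sum_\alpha\sem u_\alpha\frac{\partial}{\partial X_{x,\alpha}} .
\]
We prove both by induction on $s$. Substitution is a ring morphism by
fact~\ref{fact:pol}, so it commutes with \eqref{eq:app} and \eqref{eq:der}.
Substitution and $\nabla$ both commute with taking coefficients in a fresh bound
variable. The Leibniz rule for $\nabla$, applied to \eqref{eq:der}, gives the
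clause for $\partial(\D sv)$. Applied to \eqref{eq:app} it gives
\[
\nabla\sem{s\,v}_\beta=\sum_\mu(\nabla\sem s_{(\mu,\beta)})\,\sem v^\mu
+\sum_{\mu,\alpha}(\mu(\alpha)+1)\,\sem s_{(\mu+\alpha,\beta)}\,
(\nabla\sem v_\alpha)\,\sem v^\mu ,
\]
which is the weight of $(\partial s)\,v+(\D s{\partial v})\,v$. The other cases are
immediate.
\end{proof}

In particular, if $t\,\ch w\simeq c\cdot\ch v$ then
$\sem{t^\flat\ch w}_*=c\bmod p$.

\subsection{Realizers}

We now relate weights, relational values and pure terms. Order each set $|A|$, so
that its subsets and multisets can be listed. To each $\alpha\in|A|$ we attach a
simple type $\alpha^\circ$, by $*^\circ=o$ and
\[
(\mu,\beta)^\circ=\alpha_1^\circ\to\dots\to\alpha_k^\circ\to
\gamma_1^\circ\to\dots\to\gamma_l^\circ\to\beta^\circ,
\]
where $\lin\mu=[\alpha_1,\dots,\alpha_k]$ and $\bx\mu=\{\gamma_1,\dots,\gamma_l\}$.
The first $k$ arguments stand for linear resources, and the last $l$ for one
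reusable resource.

For $F\subseteq\Mf S\times S'$ and $U_1,\dots,U_k,V\subseteq S$, put
\[
F(U_1,\dots,U_k;V)=\{r: ([r_1,\dots,r_k]+m,r)\in F\text{ for some }
r_i\in U_i,\ m\in\Mf V\}.
\]
This set is monotone in $F$ and symmetric in the $U_i$.

\begin{definition}
For $\alpha\in|A|$, a closed pure term $P:\alpha^\circ$ and a set
$F\subseteq\|A\|$, the relation $P\Vdash_\alpha F$ is defined by induction on $A$:
\begin{itemize}
\item $P\Vdash_*F$ if $P=_\beta v(\e)$ for some $v\in F$;
\item $P\Vdash_{(\mu,\beta)}F$ if, whenever $Q_i\Vdash_{\alpha_i}U_i$ for $i\le k$
and $R_j\Vdash_{\gamma_j}V$ for $j\le l$, we have
$P\,\vec Q\,\vec R\Vdash_\beta F(\vec U;V)$.
\end{itemize}
\end{definition}

By induction on $A$, the relation is preserved when $P$ is $\beta$-converted and
when $F$ is enlarged. We use both properties freely.

A \emph{profile} for $\Gamma$ is a pair $(L,\Theta)$, where
$L=[(x_1,\alpha_1),\dots,(x_k,\alpha_k)]$ is a multiset on $|\Gamma|$ and
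$\Theta\subseteq|\Gamma|$. A \emph{valuation} of it consists of
\begin{itemize}
\item terms and sets $Q_i\Vdash_{\alpha_i}U_i$ for $i\le k$;
\item a set $V_x\subseteq\|A\|$ for each $(x:A)\in\Gamma$, and a term
$R_{x,\gamma}\Vdash_\gamma V_x$ for each $(x,\gamma)\in\Theta$.
\end{itemize}
We tag $U_i$ by $x_i$ and $V_x$ by $x$, so that they become subsets of
$\|\Gamma\|$, and we write $V$ for the union of the $V_x$.

\begin{definition}
Let $\Gamma\vdash s:A$ and $\alpha\in|A|$. A pure term $P:\alpha^\circ$, with free
variables among the $y_i:\alpha_i^\circ$ and the $z_{x,\gamma}:\gamma^\circ$ for
$(x,\gamma)\in\Theta$, \emph{realizes $(s,\alpha)$ with profile $(L,\Theta)$} if
for every valuation
\[
P[\vec Q/\vec y,\vec R/\vec z]\Vdash_\alpha\R s(\vec U;V).
\]
\end{definition}

\begin{lemma}
\label{lem:struct}
If $(s,\alpha)$ has a realizer with profile $(L+L',\Theta)$, and
$\Theta\cup\supp L'\subseteq\Theta'$, then it has one with profile $(L,\Theta')$.
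\end{lemma}

\begin{proof}
For each entry $(x,\gamma)$ of $L'$, replace its variable $y_i$ by $z_{x,\gamma}$.
A valuation of $(L,\Theta')$ yields one of $(L+L',\Theta)$ by taking
$Q_i=R_{x,\gamma}$ and $U_i=V_x$ on these entries. As these new sets $U_i$ are
contained in $V$, dropping them from the list $\vec U$ can only enlarge
$\R s(\vec U;V)$.
\end{proof}

\section{Results}
\label{sec:results}

\subsection{Selection}

The following lemma is the step at which derivatives are removed.

\begin{lemma}[Fundamental lemma]
\label{lem:fund}
If $X^\nu$ occurs in $\sem s_\alpha$, then $(s,\alpha)$ has a realizer with profile
$(\lin\nu,\bx\nu)$.
\end{lemma}

\begin{proof}
We argue by induction on $s$. A monomial occurring in a sum occurs in some
summand. A monomial occurring in a product is the reduction of a product of
monomials occurring in the factors. Put $\Theta=\bx\nu$.

\emph{Variables, sums and constructors.} For a variable $x$ the profile is
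$([(x,\alpha)],\emptyset)$. Since $\R x(U_1;V)=U_1$, the term $y_1$ is a realizer.
For a sum, take a realizer of a summand in whose weight $X^\nu$ occurs. Nothing
occurs in $\sem0$. For $\e$ take $\e$, and for $b(s)$ take $b(P)$, where $P$ is the
realizer given for $s$.

\emph{Abstraction.} If $X^\nu$ occurs in $\sem{\lambda x.s}_{(\mu,\beta)}$, then
$X^\nu X_x^\mu$ occurs in $\sem s_\beta$. Take the corresponding realizer, and
abstract the variables that belong to $\lin\mu$ and to $\bx\mu$. The result is a
realizer because
\[
\R{\lambda x.s}(\vec U;V)(\vec U';V')=\R s(\vec U,\vec U';V\cup V'),
\]
where on the right $\vec U'$ and $V'$ are tagged by $x$.

\emph{Application.} Suppose $X^\nu$ occurs in the summand of index $\mu$ of
\eqref{eq:app}, and let $\lin\mu=[\alpha_1,\dots,\alpha_k]$. That summand equals
\[
\sem s_{(\mu,\beta)}\ \prod_{i=1}^k\sem u_{\alpha_i}\
\prod_{\gamma\in\bx\mu}\bigl(\sem u_\gamma^p\bigr)^{\lfloor\mu(\gamma)/p\rfloor}.
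\]
By \eqref{eq:frob}, $\nu$ is the reduction of $\nu_0+\nu_1+\dots+\nu_k+p\rho$,
where $X^{\nu_0}$ occurs in $\sem s_{(\mu,\beta)}$ and $X^{\nu_i}$ occurs in
$\sem u_{\alpha_i}$. Moreover, for each $\gamma\in\bx\mu$, some monomial
$X^{\rho_\gamma}$ with $\rho_\gamma\le\rho$ occurs in $\sem u_\gamma$.

By fact~\ref{fact:carry}, $\Theta$ contains every $\bx\nu_i$ and every
$\supp\rho_\gamma$. So the induction hypothesis and lemma~\ref{lem:struct} provide
realizers
\begin{itemize}
\item $P_0$ of $(s,(\mu,\beta))$ with profile $(\lin\nu_0,\Theta)$;
\item $P_i$ of $(u,\alpha_i)$ with profile $(\lin\nu_i,\Theta)$, for $1\le i\le k$;
\item $P'_\gamma$ of $(u,\gamma)$ with profile $([\,],\Theta)$, for
$\gamma\in\bx\mu$.
\end{itemize}
The last profile is the crucial one: the reusable argument consumes no linear
resource. Make the variables $y$ of these terms disjoint, let them share the
variables $z$, and put $P=P_0\,P_1\cdots P_k\,(P'_\gamma)_\gamma$.

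Given a valuation of $(\sum_i\lin\nu_i,\Theta)$, let $\vec U_i$ be the part of it
that belongs to $\lin\nu_i$. By the definition of $\Vdash_{(\mu,\beta)}$, the
instance of $P$ is related by $\Vdash_\beta$ to
\[
\R s(\vec U_0;V)\bigl(\R u(\vec U_1;V),\dots,\R u(\vec U_k;V);\ \R u(\,;V)\bigr).
\]
By the relational clause for application, this set is contained in
$\R{s\,u}(\vec U_0,\dots,\vec U_k;V)$. So $P$ realizes $(s\,u,\beta)$ with profile
$(\sum_i\lin\nu_i,\Theta)$. Fact~\ref{fact:carry} and lemma~\ref{lem:struct} turn
this profile into $(\lin\nu,\Theta)$.

\emph{Derivative.} Suppose $X^\nu$ occurs in the summand of index $\alpha$ of
\eqref{eq:der}. Then $p$ does not divide $\mu(\alpha)+1$, and therefore
\[
\lin(\mu+\alpha)=\lin\mu+[\alpha],\qquad\bx(\mu+\alpha)=\bx\mu .
\]
Also $\nu$ is the reduction of $\nu_0+\nu_1$, where $X^{\nu_0}$ occurs in
$\sem s_{(\mu+\alpha,\beta)}$ and $X^{\nu_1}$ in $\sem u_\alpha$. As before we get
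realizers $P_0$ of $(s,(\mu+\alpha,\beta))$ and $P_1$ of $(u,\alpha)$, with
profiles $(\lin\nu_0,\Theta)$ and $(\lin\nu_1,\Theta)$.

Compared with a term of type $(\mu,\beta)^\circ$, the term $P_0$ expects exactly
one more argument, a linear one of index $\alpha$. Let $P:(\mu,\beta)^\circ$ pass
its own arguments to $P_0$, with $P_1$ inserted in that position. The relational
clause for $\mathsf D$ gives
\[
\R s(\vec U_0;V)\bigl(\R u(\vec U_1;V),\vec U';V'\bigr)\subseteq
\R{\D su}(\vec U_0,\vec U_1;V)(\vec U';V')
\]
for all $\vec U'$ and $V'$. So $P$ realizes $(\D su,(\mu,\beta))$ with profile
$(\lin\nu_0+\lin\nu_1,\Theta)$. We conclude again by fact~\ref{fact:carry} and
lemma~\ref{lem:struct}.
\end{proof}

For each input separately, the lemma gives a pure term that produces one of the
results. These terms can be assembled into a single program.

\begin{theorem}[selection]
\label{thm:sel}
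Let $t:\W_\Sigma[A]\to o$ be a closed term and $p$ a prime. The language
$L=\{w:\sem{t\,\ch w}_*\ne0\}$ is regular. There is a pure program $t'$ such that,
for every $w\in L$, we have $t'\,\ch w=_\beta\ch v$ for some $v\in\R{t\,\ch w}$.
\end{theorem}

\begin{proof}
Let $B=\W_\Sigma[A]$, and let $S=\F^{|B|}$, a finite set. For a closed
$h:B\to B'$ and $\sigma\in S$, put
\[
h[\sigma]_\beta=\sum_\mu\sem h_{(\mu,\beta)}\,\sigma^\mu ,
\]
so that $\sem{h\,u}=h[\sem u]$ for every closed $u:B$. For $a\in\Sigma$ let
$h_a=\lambda\omega\vec a\,x.\,a\,(\omega\,\vec a\,x):B\to B$. Then
$h_a\ch w\simeq\ch{aw}$. By fact~\ref{fact:sound}, the maps
$\sigma\mapsto h_a[\sigma]$ form a finite automaton that computes $\sem{\ch w}$
from right to left. Since $\sem{t\,\ch w}=t[\sem{\ch w}]$, the language $L$ is
regular.

A family $\vec Q=(Q_\alpha:\alpha^\circ)_{\alpha\in|B|}$ of closed pure terms is
\emph{good for $u$} if $Q_\alpha\Vdash_\alpha\R u$ whenever $\sem u_\alpha\ne0$. Let
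$\vec z=(z_\alpha:\alpha^\circ)_{\alpha\in|B|}$ be variables. For $h$, $\sigma$ and
$\beta\in|B'|$ we define a pure term $G_{h,\sigma,\beta}:\beta^\circ$ with free
variables among $\vec z$.

If $h[\sigma]_\beta=0$, take any such term; all types are inhabited thanks to
$\e$. Otherwise choose $\mu$ with $\sem h_{(\mu,\beta)}\,\sigma^\mu\ne0$.
Lemma~\ref{lem:fund} gives a closed term $P\Vdash_{(\mu,\beta)}\R h$. Let
$G_{h,\sigma,\beta}$ be $P$ applied to the variables $z_\alpha$ indexed by
$\lin\mu$, and then to those indexed by $\bx\mu$. All these indices satisfy
$\sigma_\alpha\ne0$. Hence, if $\sem u=\sigma$ and $\vec Q$ is good for $u$,
\[
G_{h,\sigma,\beta}[\vec Q/\vec z]\ \Vdash_\beta\
\R h(\R u,\dots,\R u;\R u)\ \subseteq\ \R{h\,u}.
\]
In other words, $(G_{h,\sigma,\beta}[\vec Q/\vec z])_\beta$ is good for $h\,u$.

The pure program runs the automaton while maintaining a good family. Let $H$ be
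the type of $\lambda\vec z.\e$, and let $E=H^{|S|}\to o$. With variables
$\vec k=(k_\sigma:H)_{\sigma\in S}$, define
\begin{align*}
\lceil\sigma,\vec Q\rceil&=\lambda\vec k.\,k_\sigma\,\vec Q\ :\ E,\\
\mathsf{next}_a&=\lambda n\,\vec k.\;n\;\bigl(\lambda\vec z.\;k_{h_a[\sigma]}\,
(G_{h_a,\sigma,\beta})_{\beta\in|B|}\bigr)_{\sigma\in S}\ :\ E\to E .
\end{align*}
Then $\mathsf{next}_a\lceil\sigma,\vec Q\rceil=_\beta
\lceil h_a[\sigma],(G_{h_a,\sigma,\beta}[\vec Q/\vec z])_\beta\rceil$.

Lemma~\ref{lem:fund} gives a family $\vec Q_0$ good for $\ch\varepsilon$. Put
$\mathsf{init}=\lceil\sem{\ch\varepsilon},\vec Q_0\rceil$. By induction on $w$, the
term $\ch w\;(\mathsf{next}_a)_a\;\mathsf{init}$ is $\beta$-convertible to
$\lceil\sem{\ch w},\vec Q\rceil$ for a family $\vec Q$ good for $\ch w$. So for
$w\in L$,
\[
\ch w\;(\mathsf{next}_a)_a\;\mathsf{init}\;
(\lambda\vec z.\,G_{t,\sigma,*})_{\sigma\in S}\ \Vdash_*\ \R{t\,\ch w}.
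\]
In the left side, replace $\ch w$ by a variable $\omega:\W_\Sigma[E]$, each $b(s)$
by an application $b\,s$ of a variable $b$, and $\e$ by a variable $x$.
Abstracting $\omega$, $\vec b$ and $x$ gives $t'$.
\end{proof}

\subsection{Conservativity}

Modulo $p$, a fixed number of unfoldings accounts for all of recursion.

\begin{lemma}
\label{lem:unfold}
Let $t$ be a recursive program that computes $f$ with multiplicity $c$, and let $p$
be a prime. There is an $N$ such that, for all $w$,
\[
\sem{t^{(N)\flat}\ch w}_*=c(w)\bmod p,\qquad
\R{t^{(N)\flat}\ch w}\subseteq\{f(w)\}.
\]
\end{lemma}

\begin{proof}
The weights $\sem{t^{(n)\flat}}$ range over a finite set. Choose $N$ so that
$\sem{t^{(n)\flat}}=\sem{t^{(N)\flat}}$ for infinitely many $n$. Given $w$, take
such an $n$ large enough that $t^{(n)}\ch w\simeq c(w)\cdot\ch{f(w)}$. The equality
follows from fact~\ref{fact:sound}. The inclusion holds for every $N$, as observed
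after fact~\ref{fact:rel}.
\end{proof}

\begin{theorem}[conservativity]
\label{thm:cons}
For a total function $f:\Sigma^*\to\Delta^*$, the following are equivalent:
\begin{enumerate}
\item $f$ is $\lambda$-definable;
\item $f$ is computed by a program with multiplicity $1$;
\item $f$ is computed by a recursive program with bounded multiplicity;
\item $f$ is computed by a recursive program, and some prime divides none of its
multiplicities.
\end{enumerate}
More generally, let a recursive program compute a partial function $f$ with
multiplicity $c$. For every prime $p$, the set $\{w:p\nmid c(w)\}$ is regular, and
on this set $f$ agrees with a $\lambda$-definable function.
\end{theorem}

\begin{proof}
For the last statement, apply theorem~\ref{thm:sel} to $t^{(N)\flat}$, with $N$
given by lemma~\ref{lem:unfold}. The language $L$ is $\{w:p\nmid c(w)\}$, and on
$L$ the word produced by $t'$ can only be $f(w)$. Like every pure program, $t'$
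defines a total function, since the closed normal forms of type $\W_\Delta[o]$ are
Church words up to $\eta$.

This also proves $4\Rightarrow1$. The implications $1\Rightarrow2\Rightarrow3$ are
trivial, and for $3\Rightarrow4$ we take a prime larger than the bound.
\end{proof}

A program \emph{decides} a language if it computes its characteristic function,
with one-letter outputs $\mathsf{yes}$ and $\mathsf{no}$.

\begin{corollary}
\label{cor:primes}
If a recursive program decides $L$ with multiplicity $c$, then
$\{w\in L:p\nmid c(w)\}$ is regular for every prime $p$. For
$L=\{a^nb^n:n\ge0\}$, every prime divides $c(a^nb^n)$ for all large $n$.
\end{corollary}

\begin{proof}
Take $\kappa_{\mathsf{no}}=0$. The argument of lemma~\ref{lem:unfold} gives an $N$
such that $\sem{t^{(N)\flat}\ch w}_*$ is $c(w)\bmod p$ on $L$ and zero elsewhere.
The automaton of theorem~\ref{thm:sel} computes this weight. Finally, a regular
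subset of $\{a^nb^n:n\ge0\}$ is finite.
\end{proof}

\subsection{Arbitrary multiplicities}

\begin{theorem}[elementary and Turing completeness]
\label{thm:power}
A total function on words is computed by a program if and only if it is
elementary. A partial function on words is computed by a recursive program if and
only if it is partial recursive.
\end{theorem}

\begin{proof}
Suppose that a program $t$ computes $f$. The terms $t^\flat\ch w$ have size
$O(|w|)$ and are $d$-bounded for a fixed $d$. Their relational value is
$\{f(w)\}$, so $f$ is elementary by lemma~\ref{lem:eval}. If $t$ is a recursive
program, we find $f(w)$ by computing $\R{t^{(n)\flat}\ch w}$ for $n=0,1,\dots$ until
it is not empty.

Conversely, let a counter machine compute $f$. By lemma~\ref{lem:sim}, the
recursive program $\lambda\omega.\,\out\,(\Y_C\,\Phi(\omega))$ computes $f$.

If $f$ is elementary, choose a machine that halts in fewer than $\exp_r(|w|)$
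steps. We replace $\Y_C$ by a large numeral. Let $C_0=C$ and
$C_{j+1}=C_j\to C_j$, and let $\omega:\W_\Sigma[C_r]$. The term
\[
\mathsf{clock}(\omega)=(\lambda g.\,\omega\,g\cdots g)\;
\underbrace{\ch2\cdots\ch2}_{r}\ :\ (C\to C)\to C\to C,
\]
where $\ch2=\lambda g\,x.\,g\,(g\,x)$, converts for $\omega=\ch w$ to the Church
numeral of $\exp_r(|w|)$. The term
\[
\mathsf{cast}=\lambda\omega\vec a\,x.\;\omega\;
(\lambda h\,y.\,a\,(h\,y))_{a\in\Sigma}\;(\lambda y.x)\;x\ :\
\W_\Sigma[C_{j+1}]\to\W_\Sigma[C_j]
\]
sends $\ch w$ to $\ch w$. By lemma~\ref{lem:sim}, the program
\[
\lambda\omega.\,\out\,\bigl(\mathsf{clock}(\omega)\;
\Phi(\mathsf{cast}^r\omega)\;0\bigr)
\]
computes $f$.
\end{proof}

In particular, the domain of a recursive program can be any recursively enumerable
language. By theorem~\ref{thm:cons}, it is regular as soon as the multiplicities
are bounded.

\subsection{Other coefficients}

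\emph{Idempotent sums.} If we add the rule $s+s\simeq s$, multiplicities
disappear and fact~\ref{fact:rel} remains true. The proof of
theorem~\ref{thm:power} then shows that the total functions with
$t\,\ch w\simeq\ch{f(w)}$ for some program $t$ are exactly the elementary ones. So
this one rule raises the languages decided with a single result from regular to
elementary.

\emph{Integer coefficients.} If we add opposites of terms, fact~\ref{fact:sound}
remains true. The proof of corollary~\ref{cor:primes} then shows that a language
decided by a program with multiplicity $1$ is still regular. Cancellation cannot
remove the multiplicities from a non-regular test.

\section{Future works}

We have treated words as inputs, and the differential $\lambda$-calculus rather
than arbitrary classical nets. It remains open whether a differential term that
sends every pure term of some higher type to a pure term can be replaced by a pure
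one. Our automaton depends on inputs being generated by finitely many
constructors.

Theorem~\ref{thm:cons} concerns primes. We expect it to hold for any modulus, but
\eqref{eq:frob} fails modulo $p^2$, and realizers would have to record a
precision. Theorem~\ref{thm:power} could also be refined into an exact hierarchy
indexed by the order of types.

Finally, a realizer handles fewer than $p$ linear resources at each index of an
interface. It would be interesting to see this bound directly on paths, as a
restriction on the named choices that the token of \cite{deFalco} must remember in
a deterministic net.

\appendix
\section{Example: equality and $\mathfrak S_n$}

Let $K_n=\lambda X\,x.\,X^n\la x$, of type $(o\to o)\to o\to o$, and put
\[
\mathsf{up}=\lambda K\,X\,x.\,X\la{K\,X\,x},\qquad
\mathsf{down}=\lambda K.\,\D KI .
\]
Then $\mathsf{up}\,K_n\simeq K_{n+1}$. By \eqref{eq:leibniz},
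$\mathsf{down}\,K_{n+1}\simeq(n+1)\cdot K_n$ and $\mathsf{down}\,K_0\simeq0$. Unlike
the predecessor of the pure calculus, $\mathsf{down}$ preserves the type, so it can
be iterated. For Church numerals $\ch m$ and $\ch n$,
\[
\ch m\;\mathsf{down}\;(\ch n\;\mathsf{up}\;K_0)\simeq
\begin{cases}
\dfrac{n!}{(n-m)!}\cdot K_{n-m}&\text{if }m\le n,\\[1ex]
0&\text{otherwise.}
\end{cases}
\]
Applying this term to $0$ gives $n!\cdot I$ if $m=n$, and $0$ if $m\ne n$.

The $n!$ summands are the bijections between $n$ linear resources and $n$ calls.
For $n=2$ they correspond to the two permutations in the example of
\cite{deFalco}. Modulo $p$ the test succeeds only for $n<p$, and
corollary~\ref{cor:primes} shows that every program testing equality has this
defect beyond some threshold.

\begin{thebibliography}{99}

\bibitem{BaezBiamonte} J.~Baez and J.~Biamonte.
\emph{Quantum Techniques in Stochastic Mechanics}. World Scientific, 2018.

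\bibitem{BEM} A.~Bucciarelli, T.~Ehrhard and G.~Manzonetto.
Categorical models for simply typed resource calculi.
\emph{Electron. Notes Theor. Comput. Sci.} 265, 2010.

\bibitem{CarayolSerre} A.~Carayol and O.~Serre.
Collapsible pushdown automata and labeled recursion schemes: equivalence, safety
and effective selection. In \emph{LICS}, 2012.

\bibitem{CliftMurfet} J.~Clift and D.~Murfet.
Cofree coalgebras and differential linear logic. arXiv:1701.01285.

\bibitem{deFalco} M.~de Falco.
The geometry of interaction of differential interaction nets.
In \emph{LICS}, 2008. arXiv:0804.1435.

\bibitem{Ehrhard18} T.~Ehrhard.
An introduction to differential linear logic: proof-nets, models and
antiderivatives. \emph{Math. Struct. Comput. Sci.} 28, 2018. arXiv:1606.01642.

\bibitem{Ehrhard23} T.~Ehrhard.
Coherent differentiation. \emph{Math. Struct. Comput. Sci.} 33, 2023.

\bibitem{ER03} T.~Ehrhard and L.~Regnier.
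The differential lambda-calculus. \emph{Theor. Comput. Sci.} 309, 2003.

\bibitem{ER06} T.~Ehrhard and L.~Regnier.
Differential interaction nets. \emph{Theor. Comput. Sci.} 364, 2006.

\bibitem{EW26} T.~Ehrhard and A.~Walch.
Coherent differentiation with a monoid of degrees: derivatives, Taylor expansion,
finite differences\dots\ arXiv:2610.29874, 2026.

\bibitem{Fiore} M.~Fiore.
Differential structure in models of multiplicative biadditive intuitionistic
linear logic. In \emph{TLCA}, 2007.

\bibitem{FMR} P.~Fischer, A.~Meyer and A.~Rosenberg.
Counter machines and counter languages. \emph{Math. Systems Theory} 2, 1968.

\bibitem{FLO} S.~Fortune, D.~Leivant and M.~O'Donnell.
The expressiveness of simple and second-order type structures.
\emph{J. ACM} 30, 1983.

\bibitem{GrelloisMellies} C.~Grellois and P.-A.~Melli\`es.
Finitary semantics of linear logic and higher-order model-checking.
In \emph{MFCS}, 2015. arXiv:1502.05147.

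\bibitem{HK} G.~Hillebrand and P.~Kanellakis.
On the expressive power of simply typed and let-polymorphic lambda calculi.
In \emph{LICS}, 1996.

\bibitem{HylandSchalk} M.~Hyland and A.~Schalk.
Glueing and orthogonality for models of linear logic.
\emph{Theor. Comput. Sci.} 294, 2003.

\bibitem{Lemay} J.-S.~P.~Lemay.
Why FHilb is not an interesting (co)differential category. arXiv:2005.00208.

\bibitem{Minsky} M.~Minsky.
\emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{Nguyen} L.~T.~D.~Nguy\~{\^e}n.
Typed $\lambda$-calculi and superclasses of regular functions. arXiv:1907.00467.

\bibitem{Plotkin} G.~Plotkin.
Recursion does not always help. arXiv:2206.08413.

\bibitem{Tranquilli} P.~Tranquilli.
Intuitionistic differential nets and lambda-calculus.
\emph{Theor. Comput. Sci.} 412, 2011.

\bibitem{VZ} B.~Valiron and S.~Zdancewic.
Finite vector spaces as model of simply-typed lambda-calculi. arXiv:1406.1310.

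\end{thebibliography}

\end{document}
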